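\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prob}[Thm]{Problem}

\newtheoremstyle{component}{}{}{}{}{\itshape}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{component}
\newtheorem*{component}{}

\newcommand{\g}{{\rm g}}
\newcommand{\T}{{\mathcal T}}

\begin{document}

\title[Heegaard splittings and the sum of the genera]{Heegaard splittings, amalgamations and the sum of the genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takao conjectured that the Reidemeister--Singer distance between two Heegaard splittings is at most the sum of their genera.
We prove this bound up to an error $2\g(\Phi)+60\g(T)/(d-13)$ when one splitting is an amalgamation, along a possibly empty surface $\Phi$, of separating splittings of Hempel distance at least $d$, and the other splitting $T$ is arbitrary.
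Both splittings may be amalgamations along incompressible surfaces, and $d$ need not be large compared with the genera.
\end{abstract}

\maketitle

\section{Introduction}

Two Heegaard splittings of a closed orientable connected $3$-manifold $M$ can be joined by stabilizations and destabilizations.
The least number of these moves is their {\it Reidemeister--Singer distance}, and the Stabilization Problem asks how large it can be.
(Definitions are collected in Section \ref{Heegaard}.)
Takao \cite{takao} proposed the following answer.

\begin{Conj}[Takao]\label{conj}
For any Heegaard splittings $\Sigma ,T$ of $M$, the Reidemeister--Singer distance is at most $\g(\Sigma )+\g(T)$.
\end{Conj}

We prove this up to an error term when $\Sigma $ is built from splittings of large Hempel distance.
Let $\Sigma $ be an amalgamation of splittings $\Sigma _1,\ldots ,\Sigma _r$ along a closed surface $\Phi $ without sphere components.
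We assume that each $\Sigma _i$ separates $M$, which is automatic if $r\leq 2$ or if every component of $\Phi $ separates.
The surface $\Phi $ may be empty, and then $\Sigma =\Sigma _1$.

\begin{Thm}\label{main}
Suppose every $\Sigma _i$ has Hempel distance at least $d\geq 14$.
Then, for every Heegaard splitting $T$ of $M$, the Reidemeister--Singer distance between $\Sigma $ and $T$ is at most
$$\g(\Sigma )+\g(T)+2\g(\Phi )+\frac{60}{d-13}\,\g(T).$$
\end{Thm}

\noindent
Here $\g(\Phi )$ is the sum of the genera of the components of $\Phi $.
Nothing is assumed about $T$ or about the other incompressible surfaces in $M$.
In particular, $\Sigma $ and $T$ may be amalgamations along unrelated incompressible surfaces.

The bound tends to the conjectured one, in ratio, as $d\rightarrow \infty $ and $\g(\Phi )/\g(\Sigma )\rightarrow 0$.
Its main term cannot be lowered, because a splitting of large enough distance is at Reidemeister--Singer distance $2\g(\Sigma )$ from its flip \cite{htt,johnson-flip}.
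The theorem also gives the conjecture without error for many pairs, neither member of which has to satisfy a distance hypothesis.

\begin{Cor}\label{exact}
Suppose $M$ has a splitting $\Sigma $ as in Theorem \ref{main}, and put $w=\g(\Sigma )+\g(\Phi )$.
Any two splittings of $M$ of genera $q'\leq q$ have a common stabilization of genus at most $q+w+30q/(d-13)$.
Thus Conjecture \ref{conj} holds for them if $q'\geq w+30q/(d-13)$.
For $d\geq 73$, this includes all pairs of equal genus at least $2w$.
\end{Cor}

The earlier upper bounds are as follows, for splittings of genera $p\leq q$.
Rubinstein--Scharlemann \cite{rs} gave a linear bound in non-Haken manifolds.
Johnson's preprint \cite{johnson-upper} gives $3p+2q-2$ in all manifolds.
Takao \cite{takao} gave $p+q+c/2$, where $c$ is the number of cusp points of the product of Morse functions for the two splittings; his argument does not bound $c$.
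If $\Sigma $ has distance greater than $2\g(T)$, then $T$ is a stabilization of $\Sigma $ or of its flip by Scharlemann--Tomova \cite{scharlemann-tomova}.
Below that threshold other splittings exist, however large the distance \cite{johnson-nonunique}, and this is the range in which Theorem \ref{main} is new.

The proof counts critical points of a Morse function for $T$ on the surfaces $\Sigma _i$.
If there are few local extrema, then the bound follows by a deformation modelled on those of Takao \cite{takao} and Johnson \cite{johnson-stable}.
Related counts of stabilizations appear in \cite{derby-talbot,johnson-upper}.
The new step is to treat about $d/5$ parallel copies of each $\Sigma _i$ at once, and to show that they have at most $12\g(T)$ local extrema {\it in total}.
Some copy then has few.
The copies are spaced out in the curve complex, following ideas of Hartshorn \cite{hartshorn} and Johnson \cite{johnson-pants}, so that certain annuli cannot run between them.
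The count in the absence of annuli uses the edge slides of Scharlemann--Thompson \cite{st-sphere} and is in the spirit of Johannson \cite{johannson}.

We do not prove Conjecture \ref{conj} itself.
Our argument gives nothing when some $\Sigma _i$ has small distance, and it leaves the following open.

\begin{Prob}
Can the last two terms in Theorem \ref{main} be removed?
\end{Prob}

\section{Heegaard splittings and amalgamations}\label{Heegaard}

All manifolds and surfaces are orientable.
A {\it compression body} $C$ is obtained from $S\times [0,1]$, with $S$ closed and connected, by attaching $2$-handles along $S\times \{ 0\} $ and capping off the spheres created.
We write $\partial _+C=S\times \{ 1\} $ and $\partial _-C=\partial C\setminus \partial _+C$, and put
$$k(C)=\bigl( \chi (\partial _-C)-\chi (\partial _+C)\bigr) /2.$$
Unless $C$ is a ball, $k(C)\geq 0$.
A {\it meridian} is an essential curve in $\partial _+C$ bounding a disk in $C$.
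A {\it spine} is a graph $\Lambda \subset C$, possibly with endpoints on $\partial _-C$, such that the complement of a regular neighborhood of $\partial _-C\cup \Lambda $ is a collar of $\partial _+C$.

A {\it Heegaard splitting} of a compact connected $3$-manifold divides it into a {\it lower} and an {\it upper} compression body along their common positive boundary.
We name a splitting by this surface, transversely oriented from lower to upper, and isotopies must respect the orientation.
Reversing the orientation gives the {\it flip}.
A splitting of a compression body $C$ is {\it trivial} if it is parallel to $\partial _+C$.

To {\it stabilize} is to take the connected sum with the genus one splitting of $S^3$.
By a {\it stabilization of} a splitting we mean the result of doing this zero or more times; it is determined by its genus.
If splittings of genera $p,q$ have a common stabilization of genus $n$, their Reidemeister--Singer distance is at most $2n-p-q$.

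Suppose both compression bodies of a splitting have meridians.
The splitting is {\it strongly irreducible} if every lower meridian meets every upper one.
In genus at least two, its {\it Hempel distance} \cite{hempel} is the distance between the two sets of meridians in the curve complex, whose metric we denote by ${\rm dist}$.

Let $\Theta $ be a closed transversely oriented surface in $M$, and call the components of $M$ cut along $\Theta $ the {\it pieces}.
Suppose the pieces can be ordered so that the orientation always points from an earlier piece to a later one.
Give each piece a splitting whose lower compression body contains exactly the inward pointing boundary components.
Stacking the corresponding handle decompositions gives a splitting of $M$, their {\it amalgamation along} $\Theta $ \cite{schultens}.
Amalgamation is associative and commutes with stabilization.
Hence, if $T$ is an amalgamation along $\Theta $, it remains one after we add to $\Theta $ a parallel copy of a component, or delete a component that separates $M$.

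In the setting of Theorem \ref{main}, put $p=\g(\Sigma )$ and $g_i=\g(\Sigma _i)$.
If $\Phi $ has $m$ components, then $p-1=\sum _i(g_i-1)-(\g(\Phi )-m)$ and $r\leq m+1$.
Therefore
\begin{equation}\label{genus}
\sum _ig_i\leq p+\g(\Phi ).
\end{equation}

We use the following known results.

\begin{Thm}\label{known}
Let $H$ be a Heegaard splitting of a compact connected $3$-manifold $N$.
\begin{enumerate}
\item {\rm (Haken, Casson--Gordon \cite{casson-gordon})}
If $N$ is irreducible, a compressing disk for $\partial N$ can be isotoped to meet $H$ in one circle.
If $H$ is strongly irreducible, then $N$ is irreducible and $\partial N$ is incompressible.
\item {\rm (Waldhausen \cite{waldhausen-sphere}, Scharlemann--Thompson \cite{st-product})}
If $N$ is a compression body and $H$ separates $\partial _+N$ from $\partial _-N$, then $H$ is a stabilization of the trivial splitting.
\item {\rm (Scharlemann--Thompson \cite{st-thin})}
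Suppose $N$ is irreducible, is not a ball, and has nonempty incompressible boundary.
Then $H$ is a stabilization either of the trivial splitting of a product, or of an amalgamation of strongly irreducible splittings along a possibly empty incompressible surface.
\item {\rm (See \cite{htt,johnson-flip}.)}
If $N$ is closed, the stabilization of $H$ of genus $2\g(H)$ is isotopic to its flip.
\end{enumerate}
\end{Thm}

We also use Waldhausen's description \cite{waldhausen-large} of incompressible surfaces in a product $S\times [0,1]$.
A component that misses one end is parallel into the other, and disjoint annuli joining the two ends are isotopic to vertical ones.
Consequently an incompressible surface in a compression body $C$ that misses $\partial _+C$ is parallel into $\partial _-C$.

The next lemma is essentially due to Johnson \cite{johnson-flip}.

\begin{Lem}\label{compress}
Suppose $T$ is an amalgamation along $\Theta $, and $D$ is a compressing disk for $\Theta $ lying in an irreducible piece.
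Then $T$ is an amalgamation along the result of compressing $\Theta $ along $D$.
\end{Lem}

\begin{proof}
By Theorem \ref{known}(1), the splitting of the piece comes from a handle decomposition whose first or last handle is a neighborhood of $D$.
Transfer this handle to the adjacent piece.
The handle decomposition of $M$ is unchanged.
\end{proof}

\begin{Lem}\label{recognize}
If $T$ is an amalgamation along $\Sigma _1\cup \cdots \cup \Sigma _r$, with the given orientations, then $T$ is a stabilization of $\Sigma $.
\end{Lem}

\begin{proof}
Add a parallel copy of each $\Sigma _i$ on either side of it.
Compress each copy along a complete system of meridian disks of the compression body containing it, and delete the spheres.
The pieces involved are irreducible, so Lemma \ref{compress} applies.
We arrive at the union of the $\Sigma _i$ and two parallel copies of $\Phi $.
Every piece now carries a splitting as in Theorem \ref{known}(2), and the amalgamation of the trivial splittings is $\Sigma $.
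\end{proof}

\section{Morse functions}\label{Morse}

A Morse function $G:M\rightarrow {\mathbb R}$ gives a handle decomposition, and so {\it represents} a Heegaard splitting.
This splitting is constant along a path of Morse functions.
The birth of a pair of critical points of indices $1,2$ stabilizes it once, and the other births do not change it \cite[Section 3]{takao}.
The function $-G$ represents the flip.
The splitting is an amalgamation along any union of regular level sets, or of separating components of regular level sets, oriented upward.

Let $S\subset M$ be a closed transversely oriented surface whose components separate $M$.
Suppose that $S$ misses the critical points of $G$ and that $G|_S$ is Morse.
Call a critical point of $G|_S$ {\it negative} if $G$ decreases there in the positive normal direction of $S$.

\begin{Lem}\label{pencil}
If $G|_S$ has $n$ negative saddles, then stabilizing $n$ times the splitting represented by $G$ gives an amalgamation along $S$.
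\end{Lem}

\begin{proof}
Take a thin collar $S\times [-\varepsilon ,\varepsilon ]$, with the coordinate $s$ increasing in the positive direction.
The critical points of the functions $G|_{S\times \{ s\} }$ form arcs, one through each critical point of $G|_S$.
Along such an arc, the derivative $h(s)$ of $G$ does not vanish.

Put $\psi (u)=\exp (-1/(1-u^2))$.
Since each component of $S$ separates, there is a smooth function $\varphi $ on $M$ that is locally constant off the collar and is a function of $s$ with derivative $\psi (s/\varepsilon )$ on each component of the collar.
Consider $G+\lambda \varphi $ for $\lambda \geq 0$.
Its critical points are those of $G$, together with the points of the arcs where $h(s)+\lambda \psi (s/\varepsilon )=0$.
The latter occur only on arcs through negative critical points.

For small $\varepsilon $, the function $\log \psi (s/\varepsilon )-\log |h(s)|$ has negative second derivative, and it tends to $-\infty $ at both ends.
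So exactly one birth occurs on such an arc as $\lambda $ increases, and no death.
By the Morse lemma with parameters, the new critical points have indices $\iota $ and $\iota +1$, where $\iota $ is the index on $S$.
Thus exactly $n$ births are stabilizations.

For large $\lambda $, the function $G+\lambda \varphi $ increases with $s$ on the middle half of the collar.
Each component of that half then contains a level surface which is a graph over the corresponding component of $S$.
\end{proof}

\begin{Cor}\label{extrema}
Let $T$ have genus $q$ and be a stabilization of the splitting represented by $G$.
Suppose $S$ as above is isotopic to $\Sigma _1\cup \cdots \cup \Sigma _r$, and $G|_S$ has $c$ local extrema.
Then $\Sigma $ and $T$ have a common stabilization of genus at most
$$\max \Bigl\{ p+q,\ q+\sum _i(g_i-1)+\frac{c}{2}\Bigr\} .$$
\end{Cor}

\begin{proof}
The function $G|_S$ has $\sum _i(2g_i-2)+c$ saddles.
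Each is negative for exactly one of $G$ and $-G$, so for one of these functions at most half are negative.
By Lemmas \ref{pencil} and \ref{recognize}, the splitting $\Sigma $ has a common stabilization with $T$ or with its flip, of some genus $n$ satisfying the stated bound.
We may take $n\geq p+q\geq 2\min \{ p,q\} $.
By Theorem \ref{known}(4), the genus $n$ stabilization of one of $\Sigma ,T$ is isotopic to its flip.
So the two cases give the same conclusion.
\end{proof}

\section{Reading curves from the graphic}\label{Reading}

From now on we assume the hypotheses of Theorem \ref{main}, and put
$$q=\g(T),\qquad J=\lfloor (d-9)/5\rfloor \geq 1.$$
Let $M_i$ be the piece of $M$ cut along $\Phi $ that contains $\Sigma _i$.
By Theorem \ref{known}(1), $M$ is irreducible and $\Phi $ is incompressible.

Removing from $M_i$ its boundary and spines of its two compression bodies leaves a product $\Sigma _i\times (0,1)$.
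We use it to identify the curve complexes of the surfaces $\Sigma _i\times \{ s\} $.
Choose a Morse function $G$ representing $T$.
After a perturbation, its restrictions to these surfaces form a generic path in the sense of Cerf \cite{cerf}, whose critical values trace out the graphic.
A level of any restriction then contains either at most two critical points, all non-degenerate, or a single birth--death point.

\begin{Lem}\label{curves}
For each $i$ there are $s_0<\cdots <s_{J+1}$ and essential regular level curves $\gamma _j$ of $G|_{\Sigma _i\times \{ s_j\} }$ such that ${\rm dist}(\gamma _j,\gamma _{j+1})\geq 5$ for all $j$, the curve $\gamma _0$ meets every lower meridian, and $\gamma _{J+1}$ meets every upper meridian.
\end{Lem}

\begin{proof}
Every restriction has an essential regular level curve.
Otherwise, some component of a critical level would have a regular neighborhood whose complement consists of disks.
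This neighborhood is a disk, or it has Euler characteristic at least $-2$ and at least two boundary circles.
Either case gives $\chi (\Sigma _i)\geq 0$, which is false.

An essential regular level curve persists for nearby $s$, and distinct level curves for the same $s$ are disjoint.
For $s$ near $0$ some level curve is a lower meridian, encircling an edge of the spine.
For $s$ near $1$ some level curve is an upper meridian.
So there is a path in the curve complex from a lower meridian to an upper one, consisting of level curves in the order of increasing $s$.

Let $\gamma _j$ be the first curve of the path at distance $2+5j$ from the set of lower meridians.
Then $\gamma _{J+1}$ is at distance at least $d-2-5(J+1)\geq 2$ from the upper meridians.
The parameters $s_j$ are distinct, since the $\gamma _j$ are far apart.
\end{proof}

We call the surfaces $\Sigma _i\times \{ s_j\} $ {\it sheets}.
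Those with $j=0$ or $J+1$ are {\it outer}, and the other $J$ in each $M_i$ are {\it inner}.
The product region between consecutive sheets in $M_i$ is a {\it window}.
Let $\Psi $ be the union of all the sheets, for all $i$, and let $\gamma \subset \Psi $ be the union of all the chosen curves.

\begin{Lem}\label{busting}
The boundary of every compressing disk for $\Psi $ meets $\gamma $ on an outer sheet.
The manifold $M\setminus \gamma $ is irreducible, and no component of $\gamma $ bounds a disk whose interior misses $\gamma $.
\end{Lem}

\begin{proof}
A compressing disk cannot lie in a window.
So its boundary is on an outer sheet.
It can be isotoped off the incompressible surface $\Phi $, so its boundary is a meridian, which meets $\gamma $ by Lemma \ref{curves}.

Thus $\Psi \setminus \gamma $ is incompressible in $M\setminus \gamma $.
It cuts $M\setminus \gamma $ into irreducible parts, so $M\setminus \gamma $ is irreducible.
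A disk as in the last assertion would now make the exterior of $\gamma $ a solid torus, but $\gamma $ is disconnected.
\end{proof}

A {\it layering} is a surface $\T $ without sphere components such that every piece is a compression body, and $T$ is a stabilization of the amalgamation along $\T $ of the trivial splittings.
Product pieces are allowed.
If that amalgamation has genus $q_0$, counting handles gives
\begin{equation}\label{cost}
\sum _Ck(C)=2(q_0-1)\leq 2(q-1),
\end{equation}
where $C$ runs over all the pieces.

\begin{Lem}\label{layering}
There is a layering $\T $, transverse to $\Psi $ and containing $\gamma $, such that every curve of $\T \cap \Psi $ is essential in $\Psi $.
\end{Lem}

\begin{proof}
Let $\Theta $ be the union of the level sets of $G$ through the curves of $\gamma $.
After moving these curves slightly, we may assume that the level sets are regular and transverse to $\Psi $.
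Then $T$ is an amalgamation along $\Theta $.

\begin{component}[Removing inessential curves]
By Lemma \ref{busting}, a sphere that is a component of $\Theta $, or is disjoint from $\Theta $, bounds a ball missing $\gamma $.
Delete the components of $\Theta $ lying in such balls, now and after each later operation.
All pieces are then irreducible.

If some curve of $\Theta \cap \Psi $ is inessential in $\Psi $, take an innermost one, bounding a disk $D\subset \Psi $.
If $\partial D$ is essential in $\Theta $, compress along $D$ by Lemma \ref{compress}.
Otherwise $\partial D$ bounds a disk in $\Theta $, which misses $\gamma $ by Lemma \ref{busting}, and we isotope that disk past $D$.
Both operations keep $\gamma \subset \Theta $ and reduce the number of curves.
So we may assume that all curves of $\Theta \cap \Psi $ are essential in $\Psi $.
\end{component}

\begin{component}[Refining the pieces]
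Let $N$ be a piece.
Push a copy of $\partial N$ into $N$ and compress it inward as far as possible, deleting spheres.
By Lemma \ref{compress} we may add the result to $\Theta $.
It cuts $N$ into compression bodies, to which Theorem \ref{known}(2) applies, and irreducible manifolds with incompressible boundary, to which Theorem \ref{known}(3) applies.

After destabilizing, we thus have a closed surface that is incompressible in $N$ and cuts $N$ into parts with trivial or strongly irreducible splittings.
Isotope this surface in the irreducible manifold $N$ to remove the curves of intersection that are inessential in $\Psi $, and add it to $\Theta $.
\end{component}

\begin{component}[Adding the strongly irreducible surfaces]
Let $H$ be one of the strongly irreducible splittings.
We position it by the standard sweep-out argument (compare \cite{rs}).
Sweep out its part by surfaces $H_t$, $0<t<1$, generically with respect to $\Psi $.
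Label a regular value $t$ {\it lower} or {\it upper} if $H_t\cap \Psi $ contains a lower or an upper meridian of $H_t$.

For $t$ near $0$, a small lower meridian of $H_t$ misses $\Psi $, so $t$ is not upper.
Likewise $t$ near $1$ is not lower.
No $t$ has both labels, by strong irreducibility.
Opposite labels also cannot occur on the two sides of one tangency, since the curves before and after it can be made disjoint in $H$.
Hence some regular value $t$ has no label.

Suppose a curve of $H_t\cap \Psi $ is inessential in $\Psi $ but essential in $H_t$.
The disk it bounds in $\Psi $ misses $\Theta $, and an innermost such curve is a meridian of $H_t$.
This is impossible.
So every curve inessential in $\Psi $ is inessential in $H_t$, and all such curves can be removed by an isotopy of $H_t$ within its part.
Adding these surfaces to $\Theta $ gives $\T $.
\end{component}
\end{proof}

\section{Isotoping the sheets}\label{Isotoping}

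We keep $\T $ and the outer sheets in place.
An isotopy of an inner sheet is {\it admissible} if it takes place in the complement of the other sheets, and the curves of intersection with $\T $ at the end form a subset of those at the start and stay fixed throughout.
After any admissible isotopies, each curve of $\T $ on the $j$th sheet of $M_i$ is essential and within distance $1$ of $\gamma _j$.

\begin{Lem}\label{incompressible}
After any admissible isotopies, $\Psi \cap C$ is incompressible and has no disk components, for every piece $C$ of $\T $.
\end{Lem}

\begin{proof}
All curves of $\T \cap \Psi $ are essential in $\Psi $.
So there are no disk components, and a compressing disk for $\Psi \cap C$ is one for $\Psi $.
As in Lemma \ref{busting}, its boundary would meet $\gamma $ on an outer sheet.
But those curves of $\gamma $ lie in $\T $.
\end{proof}

Suppose admissible isotopies take an inner sheet of $M_i$ off $\T $.
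It is then a closed incompressible surface in a piece $C$, so it is parallel to a component of $\partial _-C$.
Add it to $\T $, oriented like that component, and remove all sheets of $M_i$ from $\Psi $.
We say that $M_i$ is {\it settled}.
The new $\T $ is a layering, and Lemma \ref{incompressible} still holds, because $\Phi $ is incompressible in $M$.
Repeating this, we may assume that no admissible isotopies take a sheet off $\T $.

Choose a spine for each piece, transverse to $\Psi $, and call the points where the spines meet $\Psi $ {\it punctures}.
Among all positions of $\Psi $ reached by admissible isotopies, and all choices of spines, fix one that minimizes the pair
$$\bigl( \text{number of curves of }\T \cap \Psi ,\ \text{number of punctures}\bigr) $$
lexicographically.
Deleting free edges adds no punctures, so we may assume that all interior vertices of the spines have valence at least three.
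The spine of a solid torus is then a circle, and that of a product is empty.

\begin{Lem}\label{annulus}
No annulus in a window, disjoint from $\T $, joins essential curves on the two sheets bounding the window.
\end{Lem}

\begin{proof}
Both sheets meet $\T $, so the core of such an annulus would be within distance $2$ of both $\gamma _j$ and $\gamma _{j+1}$.
This contradicts Lemma \ref{curves}.
\end{proof}

\begin{Lem}\label{parallel}
No component of the intersection of an inner sheet with a piece $C$ is parallel into $\partial C$.
\end{Lem}

\begin{proof}
Otherwise choose such a component $P_1$ whose region of parallelism contains no other component from an inner sheet.
Every component of $\Psi \cap C$ in this region is parallel into $\partial C$.
If there is one, take an outermost one, $P_2$, which lies on an outer sheet.
An essential curve of $P_2$ is joined to $P_1$ by an annulus with interior disjoint from $\Psi \cup \T $, against Lemma \ref{annulus}.
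If there is none, pushing $P_1$ across $\partial C$ is an admissible isotopy that reduces the number of curves.
\end{proof}

\section{Sliding the spines}\label{Sliding}

Fix a piece $C$ with spine $\Lambda $, and put $P=\Psi \cap C$.
Let $U$ be a thin regular neighborhood of $\partial _-C\cup \Lambda $.
Its closed complement $\Pi $ is a product $\partial _+C\times [0,1]$, with {\it top} $\partial _+C$ and {\it bottom} $\Pi \cap U$.
Put $P^\circ =P\cap \Pi $.
Each puncture gives a boundary circle of $P^\circ $ on the bottom, which we denote by the same letter.

The surface $P^\circ $ is incompressible in $\Pi $.
Indeed, the boundary of a compressing disk would bound a disk in $P$ containing punctures, and an isotopy of $\Lambda $ would remove them.
By Lemma \ref{parallel}, every component of $P^\circ $ from an inner sheet meets both the top and the bottom.

\begin{Lem}\label{saddles}
Let $Q$ be an incompressible surface in $\Pi $, every component of which meets both ends.
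The product structure can be chosen so that the height function on $Q$ is Morse and has only saddles.
\end{Lem}

\begin{proof}
We isotope $Q$, fixing the bottom, and use induction on $-\chi (Q)$.
If all components are annuli, make them vertical.
Otherwise $Q$ contains an arc, with both ends on the top, that does not cut off a disk.
The arc is homotopic into the top, so the double of $Q$ along the top is not $\pi _1$-injective in the double of $\Pi $.
The loop theorem and an outermost arc argument give a boundary compression of $Q$ toward the top, along an arc that does not cut off a disk.
Let $Q'$ be the resulting incompressible surface.
All its components meet the top.
If they all meet the bottom, apply induction and restore the band near the top as a single saddle.

Otherwise the arc is separating, and exactly one component $Q_0$ of $Q'$ misses the bottom.
It is not a disk, and it is parallel to a subsurface $B$ of the top.
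The other components meet the bottom, so they lie outside the region of parallelism.
Hence the band that restores $Q$ runs outside $B$.
A non-separating arc of $Q_0$ therefore gives a boundary compression of $Q$ through the region of parallelism.
Use this one instead.
\end{proof}

Apply the lemma to the union of the components of $P^\circ $ that meet both ends.
We may assume that the saddles have distinct heights and that no gradient line joins two of them.

The next lemma is the broken edge slide of \cite{st-sphere}.

\begin{Lem}\label{slide}
There is no embedded disk $E\subset \Pi $ with $\partial E=a\cup \beta $, where $a$ is an arc in $P^\circ $ from a puncture circle $x$ to a different bottom circle $y$, and $\beta $ is an arc in the bottom whose interior misses $x$.
Here the interior of $E$ is allowed to cross $P^\circ $.
\end{Lem}

\begin{proof}
Suppose $E$ exists.
Let $\sigma $ be a very short segment of $\Lambda $ next to $x$, on the side toward which $\beta $ leaves $x$.
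Extend $a$ within $P\cap U$ so that it ends on $\partial _-C\cup \Lambda $, and put $\Lambda '=(\Lambda \setminus \sigma )\cup a$.
The disk $E$ runs once over $a$ and once over $\sigma $, so it cancels either of these $1$-handles.
Hence the regular neighborhoods of $\partial _-C\cup \Lambda $ and $\partial _-C\cup \Lambda '$ are isotopic, and $\Lambda '$ is a spine.

In $\Lambda '$, an edge arrives at $x$ from the side opposite to $\sigma $ and continues along $a$.
Push $x$ and $a$ off $P$ to that side.
This removes the puncture $x$ and creates no other, contradicting minimality.
\end{proof}

\begin{Lem}\label{three}
A puncture on an inner sheet is the first or the last puncture along its edge of $\Lambda $.
\end{Lem}

\begin{proof}
The piece $C$ is not a solid torus, by Lemmas \ref{incompressible} and \ref{parallel}, since incompressible surfaces in a solid torus other than disks are boundary parallel.
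Suppose a puncture $v$ on an inner sheet has a neighboring puncture on each side along its edge.
We construct an annulus in a window and then rule it out.

\begin{component}[The first saddle]
As $P$ has no disk components, the annulus of $P^\circ $ rising from the circle $v$ reaches a saddle $z$ before it reaches the top.
Call this annulus $A_v$.
The two descending gradient lines from $z$ reach the bottom, since there are no minima.
They form an arc $a$, and at least one of them lies in $A_v$.

Join the two lines by a short horizontal arc just below $z$ and off $P^\circ $.
Flow this arc down along a vector field that is transverse to the levels, and tangent to $P^\circ $ on $A_v$ and near the two lines.
This gives a disk $E\subset \Pi $ with $\partial E=a\cup \beta $, where $\beta $ lies in the bottom and its interior misses $v$.
By Lemma \ref{slide}, both ends of $a$ lie on $v$.

Close up $a$ by a chord through the puncture $v$ to a curve $\hat a\subset P$.
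It is the core of the annulus formed by the disk at $v$, by $A_v$ and by the band at $z$.
If $\hat a$ were inessential in its sheet, one of the two level curves bounding this annulus would bound a disk in $P$ rising from it.
The height would have an interior maximum on that disk, which is impossible.
So $\hat a$ is essential in its sheet.
\end{component}

\begin{component}[The neighboring puncture]
The disk $E$ lies on one side of $P$ along $a$, so both ends of $\beta $ leave $v$ on the same side.
Let $u$ be the neighboring puncture on that side, and let $R$ be the annulus in the bottom between the circles $u$ and $v$.
The arc $\beta $ does not lie in $R$, since $\hat a$ would then be null-homotopic in $C$, against Lemma \ref{incompressible}.
So its first and last segments cross $R$.
Its other segments in $R$ have both ends on $u$, and we push them out of $R$ by an isotopy of $E$.
Now $\beta $ meets $u$ in exactly two points.

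Make $E$ transverse to $P^\circ $, and let $\alpha $ be the arc of $E\cap P^\circ $ starting at the first of these points.
Suppose $\alpha $ does not end at the second.
Then it ends between the two, on a circle other than $u$.
The subdisk of $E$ cut off by $\alpha $ away from $a$ contradicts Lemma \ref{slide} with $x=u$.

So $\alpha $ joins the two points, and $a,\alpha $ are opposite sides of a rectangle in $E$ whose other sides cross $R$.
The interior of the rectangle meets $P^\circ $ only in circles, which we remove using incompressibility and the irreducibility of $\Pi $.
Add to the rectangle a band in $U$ containing the segment $[u,v]$ of $\Lambda $.
The result is an annulus $A\subset C$ with boundary on $P$ and interior disjoint from $P$.
One of its boundary curves is $\hat a$, and $A\cap \Lambda =[u,v]$.
\end{component}

\begin{component}[The annulus]
Since $v$ lies on an inner sheet $S$, the annulus $A$ lies in a window.
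Its boundary curves are essential, so both lie on $S$ by Lemma \ref{annulus}.
Hence $A$ is parallel in the window to an annulus $A_0\subset S$.
Isotope $A_0$ across the region of parallelism to a position just beyond $A$.
This isotopy is admissible.
If $A_0$ meets $\T $, it reduces the number of curves.
If not, it removes the punctures $u,v$ and creates no others.
Both cases contradict minimality.
\end{component}
\end{proof}

\section{Proof of the theorem}\label{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a piece other than a solid torus, whose spine has $e$ edges and $\nu $ interior vertices.
Then $e-\nu =k(C)$ and $2e\geq 3\nu $, so $e\leq 3k(C)$.
The inner sheets miss the solid torus pieces.
By Lemma \ref{three} and \eqref{cost}, they contain in total at most
$$2\sum _C3k(C)\leq 12(q-1)$$
punctures.
For each $M_i$ that is not settled, let $S_i$ be the one of its $J$ inner sheets with the fewest punctures.
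These surfaces together have at most $12(q-1)/J$ punctures.

We now build a Morse function $G'$ piece by piece.
Suppose the orientation of $\T $ points out of $C$ along $\partial _+C$.
On $\Pi $, use the height function of Lemma \ref{saddles}.
Build $U$ from a collar of $\partial _-C$ with $0$- and $1$-handles, so that the disk of $P\cap U$ at each puncture is the cocore of a $1$-handle.
On $U$, use the corresponding Morse function, perturbed so that its critical points miss $\Psi $.
Its restriction to $P\cap U$ has one minimum for each puncture and no other critical points.
In the oppositely oriented pieces, turn this construction upside down.

The pieces are ordered compatibly with the orientation, so after reparametrizing we can glue these functions to a Morse function $G'$ on $M$.
It induces the trivial splitting on every piece.
Hence $T$ is a stabilization of the splitting represented by $G'$.
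The local extrema of $G'|_{S_i}$ correspond exactly to the punctures of $S_i$.

If $M_i$ is settled, a component of $\T $ is a copy of $\Sigma _i$, and it is a regular level surface of $G'$.
Let $S_i$ be the graph over it, in a thin collar, of a Morse function with one maximum and one minimum.

The union of the $S_i$ is isotopic to $\Sigma _1\cup \cdots \cup \Sigma _r$, and we orient it accordingly.
The restriction of $G'$ to it has at most $2r+12(q-1)/J$ local extrema.
By Corollary \ref{extrema}, inequality \eqref{genus} and $J\geq (d-13)/5$, the splittings $\Sigma $ and $T$ have a common stabilization of genus
\begin{equation}\label{final}
n\leq p+q+\g(\Phi )+\frac{30q}{d-13}.
\end{equation}
Their Reidemeister--Singer distance is at most $2n-p-q$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Put $n=\lfloor q+w+30q/(d-13)\rfloor $.
By \eqref{final}, the genus $n$ stabilization of each of the two splittings is isotopic to that of $\Sigma $.
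If $q'\geq w+30q/(d-13)$, then $n\leq q+q'$, and the Reidemeister--Singer distance is at most $2n-q-q'\leq q+q'$.
For $d\geq 73$ and $q'=q\geq 2w$, we have $w+30q/(d-13)\leq q/2+q/2=q'$.
\end{proof}

\end{document}
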